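\documentclass[12pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Recurrence Relations On Curves And The Askey--Wilson Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all positive measures on a Jordan curve, and more generally on the
outer boundary of a compact set, whose orthogonal polynomials satisfy a
recurrence relation of finite length. No regularity of the curve or of the
measure is assumed. Apart from measures on a line and Bernstein--Szeg\H{o}
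measures on a circle, the curve is an ellipse, the recurrence has three terms,
and the polynomials are Askey--Wilson polynomials with two free complex
parameters. The weight is an explicit infinite product, which reduces to
$\vartheta_4$ in the $q$-Hermite case.
\end{abstract}

\bigskip
{\bf Running title}: Recurrence Relations On Curves

\section{Introduction.}
In 1965 Duren \cite{Du1} proved that if the polynomials orthogonal with respect
to a positive continuous weight on an analytic Jordan curve satisfy a three-term
recurrence relation, then the curve is an ellipse. His theorem leaves two
questions. Can other curves carry longer recurrences? Which weights, and which
polynomials, occur? We answer both.

Let $\mu$ be a finite positive measure with compact infinite support
$K\subset\C$, and let $P_n$ be its orthonormal polynomials, so that
$\int P_m\overline{P_n}\,d\mu=\delta_{m,n}$. Then
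\begin{equation}\label{rec}
zP_n(z)=\sum_{j=0}^{n+1}c_{j,n}P_j(z),\qquad
c_{j,n}=\int zP_n\overline{P_j}\,d\mu .
\end{equation}
We use the weak notion of a finite recurrence introduced by Putinar and
Stylianopoulos \cite{Pu:St}.

\begin{defn}\rm
The measure $\mu$ has a {\it finite recurrence} if, for each $j$, we have
$c_{j,n}=0$ for all but finitely many $n$. A compact set $K$ is an {\it outer
boundary} if it is the boundary of the unbounded component of $\C\setminus K$.
\end{defn}

A recurrence with a fixed number of terms, that is $c_{j,n}=0$ for $n>j+s$, is a
finite recurrence. Every compact subset of a Jordan curve is an outer boundary,
and so is every finite union of disjoint, mutually exterior Jordan curves and
arcs.

The answer involves the Askey--Wilson operator $\cD_q$ of \cite{As:Wi}. Let
$0<q<1$ and $x(t)=(t+1/t)/2$. Every ellipse other than a circle is similar to
one of the ellipses
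\begin{equation}\label{ell}
E_q:\qquad z=x(t),\quad \bar z=x(qt),\qquad t=q^{-1/2}e^{i\theta},\quad
-\pi<\theta\le\pi ,
\end{equation}
and $\cD_q$ is the divided difference across the vertical chords of $E_q$,
\begin{equation}\label{Dq}
(\cD_qf)(\cos\theta)=\frac{f(z)-f(\bar z)}{z-\bar z}.
\end{equation}
Brown and Ismail \cite{Br:Is} constructed a right inverse of $\cD_q$ with kernel
$\vartheta_4'/\vartheta_4$. They pointed out a connection between this kernel
and the conformal mapping of $E_q$, and they also inverted $\cD_q$ in the
$q$-Hermite basis. Our result shows that the tie between the ellipse and the
Askey--Wilson theory is forced, since both follow from the existence of a
recurrence on a closed curve.

In Section 2 we prove that, for complex $a,b$ with $|a|,|b|<1$, the
Askey--Wilson polynomials
\[
p_n\bigl(z;\,aq^{-1/2},\,bq^{-1/2},\,\bar aq^{1/2},\,\bar bq^{1/2}\,\big|\,q^2\bigr)
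\]
are orthogonal with respect to a positive measure on $E_q$. Section 3 states the
main result, Theorem \ref{main}: on an outer boundary the only measures with a
finite recurrence are these, the measures on a line, and the
Bernstein--Szeg\H{o} measures on a circle. The curve is determined in Section 4
and the weight in Section 5. In Section 6 we discuss earlier work, including the
recent proof of the planar Khavinson--Shapiro conjecture \cite{Sh:Zh}, which
corresponds to taking $\mu$ to be harmonic measure. In Section 7 we show that
recurrences of every length do occur for weights on the whole plane.

\section{An Orthogonality Relation.}
We write $(c;q)_n=\prod_{j=0}^{n-1}(1-cq^j)$ and
$(c_1,\dots,c_r;q)_n=\prod_i(c_i;q)_n$. Let
$p_n(x)=p_n(x;a_1,a_2,a_3,a_4|q^2)$ be the Askey--Wilson polynomials in base
$q^2$, and put
\[
\sigma=a_1a_2a_3a_4,\qquad
h(t)=\frac{(t^{-2};q^2)_\infty}{(a_1/t,a_2/t,a_3/t,a_4/t;q^2)_\infty}.
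\]
We need the following facts from \cite{As:Wi} and \cite[\S7.5]{Ga:Ra}. The
function $p_n$ is a polynomial in $x$ and in the parameters, and its leading
term is $2^n(\sigma q^{2n-2};q^2)_n\,x^n$. For complex parameters with
$|a_j|<1$,
\begin{multline}\label{AW}
\frac1{2\pi}\int_0^\pi p_m(\cos\phi)\,p_n(\cos\phi)\,h(e^{i\phi})h(e^{-i\phi})\,d\phi\\
=\frac{(\sigma q^{2n-2};q^2)_n\,(\sigma q^{4n};q^2)_\infty}
{(q^{2n+2};q^2)_\infty\prod_{i<j}(a_ia_jq^{2n};q^2)_\infty}\,\delta_{m,n}.
\end{multline}

For real parameters the weight in (\ref{AW}) is $|h|^2$ on the circle $|t|=1$.
This suggests trying $|h|^2$ on the circle $|t|=q^{-1/2}$, where
$\bar t=1/(qt)$. For $\overline{h(t)}$ to be a rational multiple of $h(1/t)$
there, the parameters should come in pairs. We take
\begin{equation}\label{par}
(a_1,a_2,a_3,a_4)=(aq^{-1/2},\,bq^{-1/2},\,\bar aq^{1/2},\,\bar bq^{1/2}),
\qquad |a|<1,\ |b|<1 .
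\end{equation}
Then $\overline{h(t)}=h^\sharp(t)$ on $|t|=q^{-1/2}$, where
\begin{align}
h^\sharp(t)&=\frac{(q^2t^2;q^2)_\infty}{(q^2a_1t,q^2a_2t,a_3t,a_4t;q^2)_\infty}
=B(t)\,h(1/t),\label{sharp}\\
B(t)&=\frac{(1-a_1t)(1-a_2t)}{1-t^2}.\nonumber
\end{align}
The function $h^\sharp$ is holomorphic in $|t|\le q^{-1/2}$.

\begin{defn}\rm
For $|a|,|b|<1$ the measure $\mu_{a,b}$ on $E_q$ is $|h(t)|^2d\theta/2\pi$,
that is
\begin{equation}\label{mu}
d\mu_{a,b}=\left|\frac{(qe^{-2i\theta};q^2)_\infty}
{(ae^{-i\theta},be^{-i\theta},q\bar ae^{-i\theta},q\bar be^{-i\theta};q^2)_\infty}
\right|^2\frac{d\theta}{2\pi}.
\end{equation}
\end{defn}

\begin{thm}\label{orth}
With the parameters {\rm(\ref{par})} the polynomial $p_n$ has degree $n$, and
\begin{multline}\label{herm}
\int_{E_q}p_m(z)\,\overline{p_n(z)}\,d\mu_{a,b}\\
=\frac{q^{-n}\,(|ab|^2q^{2n-2};q^2)_n\,(|ab|^2q^{4n};q^2)_\infty\;\delta_{m,n}}
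{(q^{2n+2},|a|^2q^{2n},|b|^2q^{2n};q^2)_\infty\,
\bigl|(abq^{2n+1},a\bar bq^{2n};q^2)_\infty\bigr|^2}.
\end{multline}
\end{thm}

\pf Since $\sigma=|ab|^2<1$, the leading coefficient of $p_n$ is positive.
Suppose first that $|a|,|b|<q^{1/2}$, so that all $|a_j|<1$. For polynomials $f$
and $g$,
\[
\int f(z)g(\bar z)\,d\mu_{a,b}=\frac1{2\pi i}\oint_{|t|=q^{-1/2}}
f(x(t))\,g(x(qt))\,h(t)h^\sharp(t)\,\frac{dt}{t}.
\]
The integrand is holomorphic in $1\le|t|\le q^{-1/2}$. Move the contour to
$|t|=1$ and combine the points $t$ and $1/t$. By (\ref{sharp}) the result is
\begin{equation}\label{fold}
\frac1{2\pi}\int_0^\pi f(\cos\phi)\,(Tg)(\cos\phi)\,h(e^{i\phi})h(e^{-i\phi})\,d\phi,
\end{equation}
where $(Tg)(x(t))=B(t)g(x(qt))+B(1/t)g(x(t/q))$. A calculation gives
\begin{multline*}
Tg=\tfrac12(1-a_1a_2)\bigl[g(x(qt))+g(x(t/q))\bigr]\\
+\tfrac12(q^{-1}-q)\bigl[(1+a_1a_2)x-a_1-a_2\bigr]\cD_{q^2}g .
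\end{multline*}
Hence $Tx^n$ is $q^{-n}(1-a_1a_2q^{2n})x^n$ plus a polynomial of lower degree.
Take $f=p_m$ and $g(\bar z)=\overline{p_n(z)}$ with $m\ge n$. Then (\ref{AW}) and
(\ref{fold}) give (\ref{herm}). Both sides of (\ref{herm}) are real analytic in
$(a,b)$ on $|a|,|b|<1$, so the restriction on $a$ and $b$ may be dropped.
\epf

\begin{lem}\label{Rab}
Let $R_{a,b}=t(1-a_1/t)(1-a_2/t)$. Then $\int R_{a,b}\,f(z)\,d\mu_{a,b}=0$ for
every polynomial $f$.
\end{lem}

\pf By (\ref{sharp}),
$R_{a,b}\,h(t)h^\sharp(t)=(t-1/t)\,h^\sharp(1/t)h^\sharp(t)$. This function is
holomorphic in $q^{1/2}\le|t|\le q^{-1/2}$ and changes sign under $t\mapsto1/t$,
while $f(x(t))$ is invariant. Move the contour to $|t|=1$.
\epf

\section{The Classification.}
\begin{thm}\label{main}
Let $\mu$ be a finite positive measure whose support is an infinite outer
boundary. Then $\mu$ has a finite recurrence if and only if, after a complex
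affine change of the variable $z$ and multiplication of $\mu$ by a positive
constant, one of the following holds.
\begin{itemize}
\item[\rm(i)] The support of $\mu$ lies on the real line.
\item[\rm(ii)] The support is the unit circle and
$d\mu=|\rho(e^{i\theta})|^{-2}d\theta$, where $\rho$ is a polynomial with no
zeros on the circle.
\item[\rm(iii)] The support is an ellipse $E_q$ and $\mu=\mu_{a,b}$ with
$|a|,|b|<1$.
\end{itemize}
In case {\rm(iii)} the recurrence has three terms, and the orthogonal
polynomials are the Askey--Wilson polynomials of Theorem {\rm\ref{orth}}.
\end{thm}

In the rest of this section we translate the hypothesis into algebra. Let
$\cP=\C[z,w]$. We regard $F\in\cP$ as the function $F(z,\bar z)$ on the plane.
Its complex conjugate is then the polynomial
$F^*(z,w)=\overline{F(\bar w,\bar z)}$. Put
\[
N=\Bigl\{F\in\cP:\ \int F(z,\bar z)f(z)\,d\mu=0\ \text{ for all } f\in\C[z]\Bigr\}.
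\]
This is a $\C[z]$-module. If $g\in N\cap\C[w]$, the choice $f=g^*$ gives
$\int|g|^2d\mu=0$. Thus $N\cap\C[w]=0$.

\begin{lem}\label{dec}
The measure $\mu$ has a finite recurrence if and only if
\begin{equation}\label{sum}
\cP=\C[w]\oplus N .
\end{equation}
\end{lem}

\pf If the recurrence is finite, then $zP_j^*-\sum_nc_{j,n}P_n^*$ is a
polynomial, and it lies in $N$ by (\ref{rec}). So $\C[w]+N$ is stable under
multiplication by $z$, and it equals $\cP$. Conversely, if $zP_j^*-g(w)\in N$,
then $c_{j,n}=\int g(\bar z)P_n\,d\mu$, which is zero for $n>\deg g$.
\epf

From now on we assume (\ref{sum}), until we come to sufficiency at the end of
Section 5. Suppose that every element of $N$ vanishes on $K$. Then $z=g(\bar z)$
on $K$ for some polynomial $g$. If $\bar g$ denotes the polynomial with
conjugate coefficients, then $g(\bar g(z))=z$ on the infinite set $K$. Hence
$\deg g=1$ and $K$ lies on a line. This is case (i).

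We may therefore assume that $F\mu\ne0$ for some $F\in N$. We use Bishop's form
of the F. and M. Riesz theorem, \cite{Bi}, \cite[Chapter VI]{Ga}.

\medskip
{\it Let $K$ be an outer boundary. Let $\varphi_j$ map the unit disc conformally
onto the bounded components $\Omega_j$ of $\C\setminus K$, and let $\omega_j$ be
the harmonic measure of $\Omega_j$ at $\varphi_j(0)$. The $\omega_j$ are mutually
singular. Every complex measure on $K$ which annihilates $\C[z]$ has the form
$\sum_j\psi_j\,\omega_j$ with $\psi_j\circ\varphi_j\in H^1_0$.}
\medskip

Here $\varphi_j$ is extended to the unit circle by radial limits, and $H^1_0$
consists of the functions in the Hardy space $H^1$ that vanish at the origin.

Choose $j$ so that one of the measures $F\mu$, $F\in N$, has $\psi_j\neq0$, and
drop the index $j$. Let $m\ge0$ be the function on the unit circle obtained by
composing with $\varphi$ the density of the $\omega$-absolutely continuous part
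of $\mu$. Let $A\subset L^\infty$ be the algebra of functions
$F(\varphi,\bar\varphi)$, $F\in\cP$, on the circle. Thus $A=\cP/I$ for an ideal
$I$ with $I^*=I$. We keep the letters $z$, $w$, $F$, $N$ for the images in $A$.
By the theorem just quoted,
\begin{equation}\label{H1}
Fm\in H^1_0\qquad\text{for all }F\in N .
\end{equation}
One of these functions is not zero, so $m>0$ almost everywhere. Let $\cM$ be the
field of quotients of $H^\infty$ functions, identified with their boundary
values. We use the standard facts about $\cM$ and inner functions found in
\cite{Du2}.

\begin{lem}\label{basic}
\begin{itemize}
\item[\rm(a)] We have $I\subset N$, so that $A=\C[w]\oplus N$. Every polynomial
in $I$ vanishes on $K$.
\item[\rm(b)] If $R\in N$ is not zero in $A$, then $R\ne0$ almost everywhere,
and $F/R\in\cM$ for all $F\in N$.
\item[\rm(c)] $A\cap H^\infty=\C[z]$.
\end{itemize}
\end{lem}

\pf If $F\in N$ and $\bar F\in H^\infty$, then (\ref{H1}) gives
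$\int|F|^2m\,d\theta=0$, so $F=0$ in $A$. We use this observation twice.

Let $G\in I$ and write $G=g(w)+F$ with $F\in N$. In $A$ we have
$\bar F=-\bar g(\varphi)\in H^\infty$. Hence $\bar g(\varphi)=0$, so $g=0$ and
$G\in N$. The same applies to $GG^*\in I$, so $\int|G|^2d\mu=0$. This proves (a).

Part (b) follows from (\ref{H1}), since $F/R=(Fm)/(Rm)$.

For (c), let $G\in A\cap H^\infty$ and write $\bar G=g(w)+F$ with $F\in N$. Then
$\bar F=G-\bar g(z)\in H^\infty$, so $F=0$ and $G=\bar g(z)$.
\epf

\section{The Curve.}
We prove in turn that $K$ lies on an algebraic curve, that the module $N\subset A$
has one generator, and that the curve is a conic.

\begin{lem}\label{field}
Let $R\in N$ be a nonzero polynomial. The subfield $L$ of $\C(z,w)$ generated by
$\C(z)$ and the quotients $F/R$, $F\in N$, contains $w$.
\end{lem}

\pf Suppose not. Then there is an embedding of $L(w)$ into its algebraic closure
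which fixes $L$ and sends $w$ to some $\eta\ne w$. Indeed, we take for $\eta$
another root of the minimal polynomial of $w$ if $w$ is algebraic over $L$, and
$\eta=w+1$ otherwise. Like $w$, the element $\eta$ is transcendental over
$\C(z)$. We may therefore realize it as a holomorphic function $\eta(z,w)$ on a
small bidisc on which $\eta-w$, $\partial\eta/\partial w$ and $R$ have no zeros.

For each $(z,w)$ in this bidisc, the functional
\[
\ell_{z,w}(F)=R(z,\eta)F(z,w)-R(z,w)F(z,\eta)
\]
is nonzero on $\cP$ and vanishes on $N$. Functionals with distinct values of $z$
have disjoint finite supports, so they are linearly independent. By (\ref{sum})
their restrictions to $\C[w]$ are linearly independent too. The restriction of
$\ell_{z,w}$ is a combination of the evaluations at $w$ and at $\eta(z,w)$.

If $\eta$ does not depend on $z$, then three values of $z$ give three independent
functionals in a space of dimension two, which is impossible. Otherwise we can
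solve $w'=\eta(z,w)$ locally as $z=Z(w,w')$, where both partial derivatives of $Z$
are nonzero. For generic $w_1,w_2,w_3$ and $w_1',w_2',w_3'$, the nine numbers
$Z(w_i,w_j')$ are distinct. They give nine independent functionals in a space of
dimension at most six, which is again impossible.
\epf

\begin{lem}\label{alg}
The ideal $I$ is not zero.
\end{lem}

\pf Suppose that $I=0$, and fix a nonzero $R\in N$. By Lemma \ref{field} we have
$w\Phi_1=\Phi_2$ in $\C(z,w)$, where $\Phi_1\ne0$ and $\Phi_2$ are polynomial
expressions in $z$ and finitely many quotients $F/R$. On the circle $\Phi_1$ and
$\Phi_2$ belong to $\cM$, by Lemma \ref{basic}(b). For large $j$ the product
$R^j\Phi_1$ is a nonzero polynomial, so it is not in $I$. Hence $\Phi_1$ is a
nonzero element of $\cM$, and $w\in\cM$.

Since $w$ is bounded, $w=u/\Theta$, where $u\in H^\infty$, $\Theta$ is inner, and
the two have no common inner factor. Now $A\subset\cM$, so $1/m=R/(Rm)\in\cM$.
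Choose an inner function $\Xi$ such that $\Xi/m$ is in the Smirnov class. For
$F\in N$ the function $\Xi F=(Fm)(\Xi/m)$ is in the Smirnov class and is bounded
on the circle. Thus
\[
\Xi F\in H^\infty\qquad\text{for all }F\in N .
\]

For each $n\ge1$, (\ref{sum}) provides an element $F=zw^n-g(w)$ of $N$. Its
degree $d$ in $w$ is at least $n$, and the coefficient $r(z)$ of $w^d$ has degree
at most one. So $r(\varphi)$ is constant or univalent. It has at most one zero,
and it has no singular inner factor \cite[Theorem 3.17]{Du2}. Put $G=\Theta^dF$.
Then
\[
G\in r(\varphi)u^d+\Theta H^\infty,\qquad \Xi G\in\Theta^dH^\infty .
\]
Let $\Theta_1$ be an inner divisor of $\Theta$ which is coprime to $r(\varphi)$.
By the first relation $\Theta_1$ is coprime to $G$. By the second, $\Theta_1^d$
divides $\Xi$.

Here $d$ can be arbitrarily large. It follows that $\Theta$ has no singular
factor. It cannot have two distinct zeros either, since for each $n$ one of them
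would be a zero of $\Xi$ of order at least $n$. Therefore
$(z-\lambda)^jw\in H^\infty$ for some $\lambda\in\Omega$ and $j\ge0$. By Lemma
\ref{basic}(c), $(z-\lambda)^jw-f(z)\in I$ for some polynomial $f$. This
contradicts $I=0$.
\epf

Take a nonzero element of $I$, and let $Q$ be the product of those of its
distinct irreducible factors which vanish on a subset of the circle of positive
measure. Then $Q\in I$. The function $\varphi$ takes infinitely many values on
any set of positive measure. So each $F\in I$ has infinitely many zeros in common
with each factor of $Q$, and $I=(Q)$. For the same reason no factor of $Q$
depends on one variable only. Since $I^*=I$ we may assume that $Q^*=Q$. Then $Q$
has the same degree $k\ge1$ in $z$ and in $w$. Let
\[
X=\{(z,w)\in\C^2:\ Q(z,w)=0\}.
\]
By Lemma \ref{basic}, $X$ contains $(z,\bar z)$ for all $z\in K$, and each nonzero
element of $N\subset A$ is coprime to $Q$.

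\begin{lem}\label{cyc}
There is a polynomial $R$, coprime to $Q$, such that $N=R\,\C[z]$ in $A$. Thus
\begin{equation}\label{key}
A=\C[w]\oplus R\,\C[z].
\end{equation}
\end{lem}

\pf Fix $R_1\in N$, not zero in $A$. It is invertible in $\C(z)[w]/(Q)$, which is
a finite dimensional algebra over $\C(z)$. So for $F\in N$ there is a nonzero
polynomial $d(z)$ such that $G=d(z)F/R_1$ lies in $A$ and satisfies a monic
equation with coefficients in $\C[z]$. By Lemma \ref{basic}(b), $G\in\cM$. Its
meromorphic extension to the disc satisfies the same equation, whose coefficients
are bounded, so $G\in H^\infty$. By Lemma \ref{basic}(c), $G\in\C[z]$. Hence
$N=R_1J$ for a $\C[z]$-submodule $J$ of $\C(z)$.

It remains to show that the elements $f$ of $J$ have a common denominator, for
then $J$ has one generator. Let $\lambda\in\C$.

Suppose that $X$ has a point with $z=\lambda$. Since $fR_1$ is holomorphic on a
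branch of $X$ through that point, the order of the pole of $f$ at $\lambda$ is at
most the order of vanishing of $R_1$ there. This bound is finite, and it is zero
for all but finitely many $\lambda$.

There are only finitely many other values of $\lambda$, and for these $z-\lambda$
is a unit of $A$. Such a $\lambda$ is not in $\partial\Omega$, because
$\partial\Omega\subset K$. It is not outside $\overline\Omega$, because
$1/(z-\lambda)$ would then lie in $A\cap H^\infty=\C[z]$. So $\lambda\in\Omega$.
By (\ref{H1}) the order of the pole of $f$ at $\lambda$ is at most the order of
the zero of $R_1m$ at $\varphi^{-1}(\lambda)$.
\epf

\begin{lem}\label{conic}
The total degree of $Q$ is at most two.
\end{lem}

\pf This is clear if $k=1$, so let $k\ge2$. The letter $C$ will denote constants
that depend only on $Q$ and $R$. The constants implied by $O(\cdot)$ may depend
on all the polynomials involved.

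{\it Step 1. The coefficient of $w^k$ in $Q$ is constant.} Otherwise $X$ has a
branch along which $z$ stays bounded and $w\to\infty$. Let $F$ be of the form
$f_1(z)w$ or $f_2(z)$, and write $F=g(w)+Rf(z)$ on $X$. The growth along this
branch shows that $\deg g\le C$. So the images of $w\,\C[z]$ and $\C[z]$ in
$A/R\,\C[z]$ are finite dimensional. Hence $f_1w=Rf_3$ and $f_2=Rf_4$ in $A$, for
some $f_1,\dots,f_4\in\C[z]$ with $f_1f_2\neq0$. Then $f_4\neq0$, and $Q$ divides
$f_1f_4w-f_2f_3$. This contradicts $k\ge2$.

By symmetry the coefficient of $z^k$ is constant as well. So it suffices to prove
that $k=2$. For large $z$ the $k$ roots of $Q(z,\cdot)$ are distinct and are given
by convergent Puiseux series $w_j\sim c_jz^{\nu_j}$ with $\nu_j>0$. Since
$Q^*=Q$, the set of exponents is invariant under $\nu\mapsto1/\nu$. On each branch
$R$ is a nonzero Puiseux series.

{\it Step 2. It is enough to prove the following estimate for all $n\geq0$:}
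\begin{equation}\label{est}
F=g(w)+Rf(z)=O(|w|^n)\ \text{at infinity on }X
\quad\Longrightarrow\quad \deg g\le n+C .
\end{equation}
Indeed, a branch with $\nu_j\le1$ then gives $\deg f\le n+C$ as well. The
monomials $z^iw^j$ with $i<k$ and $j\le n$ are independent in $A$, and they are
$O(|w|^{n+C})$. By (\ref{key}) we get $k(n+1)\le2n+C$ for all $n$, so $k=2$.

In the remaining steps we prove either (\ref{est}) or, directly, $k=2$. We may
assume $g\ne0$, and we put $D=\deg g$. If $(z,w)$ and $(z,w')$ lie on $X$ and $z$
is large, elimination of $f(z)$ gives
\begin{equation}\label{two}
g(w)-\frac{R(z,w)}{R(z,w')}\,g(w')=F(z,w)-\frac{R(z,w)}{R(z,w')}\,F(z,w').
\end{equation}

{\it Step 3. Unequal exponents.} Suppose that $\nu_1>\nu_2$, and take $w=w_1$,
$w'=w_2$. If $D>C$, the left side of (\ref{two}) has exact order $|w_1|^D$. The
right side is $O(|w_1|^{n+C})$. This proves (\ref{est}).

{\it Step 4. Equal exponents.} Now all $\nu_j=1$. Choose $e\ge1$ so that all the
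roots $w_j$ are Laurent series in $\tau$, where $z=\tau^e$. Let $\mathcal U$ be
the finite set of germs $u(\tau)=c\tau+O(1)$ at infinity, with $c\ne0$ and
$Q(\tau^e,u(\tau)^e)=0$. Every root has the form $u^e$ with $u\in\mathcal U$, and
$\mathcal U$ is stable under multiplication by $e$th roots of unity. Let
$\mathcal G$ be the group of germs generated by the compositions $u'\circ u^{-1}$
with $u,u'\in\mathcal U$.

Put $\gamma(s)=g(s^e)$. For each $H\in\mathcal G$ there are a nonzero meromorphic
germ $c_H$ at infinity and a constant $C_H$, both independent of $F$, $g$ and $n$,
such that
\begin{equation}\label{coc}
\gamma(s)\left[1-c_H(s)\,\frac{\gamma(H(s))}{\gamma(s)}\right]=O(|s|^{en+C_H}).
\end{equation}
For a generator this is (\ref{two}). The set of generators is closed under
inversion, and relations (\ref{coc}) for $H$ and $H'$ give one for $H'\circ H$,
with the factor $c_H\cdot(c_{H'}\circ H)$.

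Suppose that some $H\in\mathcal G$ has infinite order, and write
$H(s)=\kappa s+O(1)$. If $\kappa$ is not a root of unity, then
$\gamma(H(s))/\gamma(s)\to\kappa^{eD}$. So the bracket in (\ref{coc}) can tend to
zero for at most one value of $D$. If $\kappa$ is a root of unity, we replace $H$
by an iterate and obtain $H(s)=s(1+\beta s^{-l}+\cdots)$ with $\beta\ne0$ and
$l\ge1$. Then
\[
\gamma(H(s))/\gamma(s)=1+eD\beta s^{-l}+O(|s|^{-l-1}).
\]
So the bracket can be $O(|s|^{-l-1})$ for at most one value of $D$. In both cases
the exceptional value depends only on $H$ and $c_H$. For every other $D$,
(\ref{coc}) gives $eD\le en+C$. This proves (\ref{est}).

{\it Step 5. The finite case.} Suppose finally that every element of $\mathcal G$
has finite order. A germ with $\kappa=1$ has finite order only if it is the
identity. So $H\mapsto\kappa$ embeds $\mathcal G$ in the group of roots of unity,
and $\mathcal G$, being finitely generated, is finite. Fix a large $s$ and put
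\[
S_w=\{H(s)^e:H\in\mathcal G\},\qquad
S_z=\{(u^{-1}(H(s)))^e:u\in\mathcal U,\ H\in\mathcal G\}.
\]
By the two properties of $\mathcal U$ noted above, a point $(z,w)\in X$ has
$z\in S_z$ if and only if $w\in S_w$. The set $Y$ of these points therefore has
$k|S_z|=k|S_w|$ elements. Every function on $Y$ is the restriction of a
polynomial, so by (\ref{key}) it has the form $g(w)+Rf(z)$. Hence
$|Y|\le|S_w|+|S_z|$, and $k=2$.
\epf

The real conic $Q(z,\bar z)=0$ contains $K$, and hence the boundary of the bounded
domain $\Omega$. Its complement therefore has a bounded component. So the conic is
a circle or an ellipse, $\Omega$ is its interior, and $K$ is the whole curve.

\section{The Weight.}
Let $K$ be the unit circle. Let $\Phi_n$ be the monic orthogonal polynomials and
$\alpha_n$ the Verblunsky coefficients of $\mu$. Integrating the Szeg\H{o}
recurrence gives $\int z\Phi_n\,d\mu=\bar\alpha_n\|\Phi_n\|^2$. Thus $c_{0,n}=0$ if
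and only if $\alpha_n=0$. The $\alpha_n$ vanish for all large $n$ precisely for the
measures in (ii), by the Bernstein--Szeg\H{o} theorem \cite[\S1.7]{Si}. For these
measures $zP_n=P_{n+1}$ when $n$ is large. This settles the circle in both
directions.

Now let $K=E_q$. By (\ref{ell}), $A=\C[t,1/t]$ with $z=x(t)$ and $w=x(qt)$. Let
$A_d$ be the span of the $t^j$ with $|j|\le d$. It has dimension $2d+1$.

\begin{lem}
The generator in {\rm(\ref{key})} may be taken to be $R=z-\alpha w-\beta$, with
$|\alpha|<1$.
\end{lem}

\pf Let $e$ be the least integer such that $R=\sum r_jt^j\in A_e$. Since $R$ is
not constant, $e\ge1$. For $d>e$, the coefficients of $t^d$ and $t^{-d}$ in $w^d$
and $Rz^{d-e}$ form a matrix whose determinant is a nonzero multiple of
$q^dr_{-e}-q^{-d}r_e$. This does not vanish for large $d$. So for large $d$ the
element $g(w)+Rf(z)$ lies in $A_d$ exactly when $\deg g\le d$ and $\deg f\le d-e$.
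By (\ref{key}), $2d+1=(d+1)+(d-e+1)$. Hence $e=1$.

Both $1,w,R$ and $1,w,z$ are now bases of $A_1$, so we may normalize $R$ as
stated. In $L^2(\mu)$ the function $R$ is nonzero and is orthogonal to $1$ and to
$\bar z$. If $z_0$ is the mean of $z$, then $z-z_0=\alpha(\bar z-\bar z_0)+R$.
Therefore
\[
\|z-z_0\|^2=|\alpha|^2\|z-z_0\|^2+\|R\|^2,
\]
and $|\alpha|<1$.
\epf

\begin{lem}\label{uniq}
Let $R=z-\alpha w-\beta$ with $|\alpha|<1$. Up to a constant factor there is at
most one positive measure on $E_q$ which annihilates $R\,\C[z]$.
\end{lem}

\pf Such a measure also annihilates $R^*\C[w]$. For $d\geq1$, the determinant of
the coefficients of $t^{d}$ and $t^{-d}$ in $2^dRz^{d-1}$ and $2^dR^*w^{d-1}$ is
\[
\begin{vmatrix}1-\alpha q&1-\alpha/q\\
(q-\bar\alpha)q^{d-1}&(1/q-\bar\alpha)q^{1-d}\end{vmatrix}
=q^{-d}\bigl(|1-\alpha q|^2-q^{2d-2}|q-\alpha|^2\bigr).
\]
It is positive, because $|q-\alpha|<|1-\alpha q|$. So these polynomials and the
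constant $1$ span $A$. The total mass therefore determines all the Fourier
coefficients of the measure.
\epf

\noindent{\bf Completion of the proof of Theorem \ref{main}}.
Since $|\alpha|<1$, the map $z\mapsto R(z,\bar z)$ is an orientation preserving
real affine bijection of the plane. Let $\lambda$ be its zero. If $\lambda\in E_q$,
then Lemma \ref{uniq} makes $\mu$ a point mass at $\lambda$, which is excluded. If
$\lambda$ is outside $E_q$, then $1/(z-\lambda)$ is a uniform limit of polynomials
on $E_q$, so
\[
0=\int\frac{R}{z-\lambda}\,d\mu
=\int\Bigl(1-\alpha\,\frac{\bar z-\bar\lambda}{z-\lambda}\Bigr)d\mu .
\]
This is impossible, since the integrand has positive real part.

Hence $\lambda$ is inside $E_q$, and $R$ has winding number one on $|t|=q^{-1/2}$.
So the quadratic polynomial $tR$ has both of its zeros in $|t|<q^{-1/2}$. Call
them $aq^{-1/2}$ and $bq^{-1/2}$. Then $R$ is a constant multiple of $R_{a,b}$, and
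Lemmas \ref{Rab} and \ref{uniq} show that $\mu$ is a constant multiple of
$\mu_{a,b}$. This proves necessity.

Sufficiency is classical in case (i), and was noted above in case (ii). For
$\mu=\mu_{a,b}$, Lemma \ref{Rab} gives $R_{a,b}\,\C[z]\subset N$. As
$N\cap\C[w]=0$, the $2d+1$ elements $w^i$ $(i\le d)$ and $R_{a,b}z^i$ $(i<d)$ of
$A_d$ are independent, so they form a basis. Taking $d=j+1$ we obtain
$zP_j^*-g(w)\in N$ with $\deg g\le j+1$. As in Lemma \ref{dec}, $c_{j,n}=0$ for
$n>j+1$. The recurrence thus has three terms, and Theorem \ref{orth} identifies
the polynomials.
\epf

\begin{cor}
The polynomials orthogonal with respect to arc length on a rectifiable Jordan
curve have a finite recurrence if and only if the curve is a circle.
\end{cor}

\pf We need only exclude $E_q$. There the square of the density of arc length is a
multiple of $(1-qe^{2i\theta})(1-qe^{-2i\theta})$, which has simple zeros as a
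function of $e^{i\theta}$. But the density (\ref{mu}) is meromorphic in
$e^{i\theta}\in\C\setminus\{0\}$.
\epf

\section{Remarks.}
Some members of the family (\ref{mu}) have appeared before. The choices
$a\in\{q^{1/2},q^{3/2}\}$, $-b\in\{q^{1/2},q^{3/2}\}$ give the four kinds of
Chebyshev polynomials, which are orthogonal on all confocal ellipses at once, see
Szeg\H{o} \cite{Sz}. For $a=b=0$, Theorem \ref{orth} and the triple product
identity give a relation for the Rogers $q$-Hermite polynomials on $E_q$,
\begin{equation}\label{qH}
\frac1{2\pi}\int_{-\pi}^{\pi}H_m(z|q^2)\,\overline{H_n(z|q^2)}\;
\vartheta_4(\theta,q)\,d\theta=q^{-n}(q^2;q^2)_n\,\delta_{m,n},
\end{equation}
where $\vartheta_4(\theta,q)=\sum_{j\in\mathbb Z}(-1)^jq^{j^2}e^{2ij\theta}$. If
$S$ is multiplication by $z$ on the closed span of these polynomials, then
$S-qS^*$ is a weighted shift. It is, up to normalization, the subnormal Toeplitz
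operator of Cowen and Long \cite{Co:Lo}, so (\ref{qH}) is a polynomial form of
their example. The operator $T$ in (\ref{fold}) is one of the parameter shifting
operators studied by Kalnins and Miller \cite{Ka:Mi}.

When $ab=q$ we have $R_{a,b}=2(z-\lambda)$ with $\lambda=x(a_1)$. By Lemma
\ref{uniq}, $\mu_{a,b}$ is then a multiple of the harmonic measure $\omega_\lambda$
of the interior of $E_q$, whose density comes from the Riemann map. Let $T_n$ be
the Chebyshev polynomial of the first kind. On $E_q$ we have
${\rm Im}\,T_n(z)=\frac12(q^{-n/2}-q^{n/2})\sin n\theta$. So the part of
$d\omega_\lambda/d\theta$ that is odd in $\theta$ equals
\[
\frac2\pi\,{\rm Im}\sum_{n=1}^\infty\frac{q^{n/2}}{1-q^n}\,T_n(\lambda)\sin n\theta .
\]
Up to a constant and a factor $\sin\theta$, this series is the kernel of
$\cD_q^{-1}$ in \cite[(2.3)]{Br:Is}. Formula (\ref{Dq}) gives the reason. For $f$
real on the real axis, $\cD_qf={\rm Im}f(z)/{\rm Im}\,z$, so inverting $\cD_q$
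amounts to solving the Dirichlet problem in $E_q$ with odd data.

Most of the work after \cite{Du1} concerns area measure on a domain. For
sufficiently regular domains, Putinar and Stylianopoulos \cite{Pu:St} showed that a
finite recurrence is then equivalent to polynomial solvability of the Dirichlet
problem. Khavinson and Stylianopoulos \cite{Kh:St} showed that a recurrence with a
fixed number of terms forces an ellipse. Shao and Zhan \cite{Sh:Zh} recently proved
that polynomial solvability alone forces an ellipse, as Khavinson and Shapiro
\cite{Kh:Sh} had conjectured. On a Jordan curve, polynomial solvability means that
every $F\in\cP$ equals $g(w)+(z-\lambda)f(z)$ for some polynomials $f,g$. This gives
(\ref{sum}) for $\mu=\omega_\lambda$. For Jordan domains the theorem of \cite{Sh:Zh}
is therefore contained in the harmonic measure case of Theorem \ref{main}, and
Lemma \ref{conic} with $R=z-\lambda$ is due to them. In that case the curve is
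algebraic from the outset and $R$ is given. For an unknown measure these facts
require Lemmas \ref{alg} and \ref{cyc}.

The passage from a degree bound to a conic, in Step 2 of Lemma \ref{conic}, has a
precedent in Lundberg and Render \cite{Lu:Re}. Step 5 is a weighted form of the
argument with closed lightning bolts of Hansen and Shapiro \cite{Ha:Sh} and Lundberg
\cite{Lu}. The treatment of case (i) in Section 3 is the one familiar from the
Faber--Manteuffel theorem \cite{Fa:Ma}.

The list in Theorem \ref{main} is no longer complete if the support has points
inside its outer boundary. Rotation invariant measures have finite recurrences, and
so do the Gegenbauer area measures on an ellipse \cite{Ak}. We do not know whether
such a compactly supported measure can have a recurrence with a fixed number of
terms when its outer boundary is a Jordan curve other than a circle or an ellipse.

\section{Weights On The Whole Plane.}
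Without compactness, longer recurrences are easy to produce. Write
$\partial=\partial/\partial z$. For $d\ge2$ and real $\varepsilon$, the
Gould--Hopper polynomials \cite{Go:Ho} are $G_n(z)=\exp(\varepsilon\partial^d)z^n$.
They satisfy
\begin{equation}
zG_n=G_{n+1}-\varepsilon d\,n(n-1)\cdots(n-d+2)\,G_{n-d+1}.
\end{equation}

\begin{thm}
For each $d\ge2$ and all small $\varepsilon$, the polynomials $G_n$ are orthogonal
with respect to a smooth positive weight $W$ on $\C$ which lies between two positive
multiples of $\exp(-|z|^{1/2})$.
\end{thm}

\pf Put $v(z)=\exp(-|z|^{1/2})$. Let $\mathcal B$ be the Banach space of continuous
functions $u$ on $\C$ with Fourier transform supported in the closed unit disc and
with $\|u\|=\sup|u|/v<\infty$. The Fourier transform of a compactly supported
function of Gevrey class $3/2$ is $O(\exp(-c|z|^{2/3}))$, and so are its first
derivatives. Choose $\psi$ so that $\hat\psi$ is such a Gevrey function, equal to $1$
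on the unit disc. For $u\in\mathcal B$ we have $\partial u=u*\partial\psi$ and
$\bar\partial u=u*\bar\partial\psi$. Since
\[
v(z)v(\zeta)\le v(z-\zeta)\le v(z)/v(\zeta),
\]
the operators $\partial$ and $\bar\partial$ are bounded on $\mathcal B$.

Choose a real radial $\chi\ne0$ with $\hat\chi$ in the same Gevrey class and
supported in the disc of radius $1/2$. Then $W_0=\chi^2*v$ is radial, belongs to
$\mathcal B$, and is at least a positive multiple of $v$. The operator
$\Lambda=\partial^d+\bar\partial^d$ is bounded on $\mathcal B$ and preserves real
functions. So $W=\exp(-(-1)^d\varepsilon\Lambda)W_0$ is real and tends to $W_0$ in
$\mathcal B$ as $\varepsilon\to0$. It therefore has the stated bounds for small
$\varepsilon$. Finally, $G_m\overline{G_n}=\exp(\varepsilon\Lambda)(z^m\bar z^n)$,
and termwise integration by parts gives
\[
\int_{\C}G_m\overline{G_n}\,W\,dx\,dy=\int_{\C}z^m\bar z^n\,W_0\,dx\,dy .
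\]
The right side vanishes for $m\ne n$ because $W_0$ is radial.
\epf

\end{document}
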